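\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\re}{\mathrm e}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Ergodicity of free Langevin equations]{Ergodicity of non-convex free Langevin equations forced by free L\'evy noises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine which free L\'evy noises make the free Langevin equation ergodic in every confining potential that is quadratic near infinity, convex or not. Under a logarithmic moment condition, this happens exactly when the jumps are unbounded in both directions. If the noise also has infinite variance and some finite moment, the convergence is exponential. This covers all free $\alpha$-stable noises ($0<\alpha<2$) that are not totally skewed, at any intensity. For symmetric noises of finite variance, exponential convergence fails in a suitable double well.
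\end{abstract}

\section{Introduction}

This paper is about the long time behaviour of the free Langevin equation
\begin{equation}\label{e:main}
\mathrm dX(t)=b(X(t))\dif t+\mathrm dZ(t),\qquad b(x)=-\lambda x+F(x),
\end{equation}
where $X(t)$ is a self-adjoint operator affiliated with a tracial von Neumann algebra, $Z$ is a free L\'evy process, $\lambda>0$, and $F\in C^3(\R)$ has a compactly supported derivative. We call such a drift \emph{admissible}. The potential $-\int b$ is quadratic near $\pm\infty$ and may have any number of wells in between. We say that \eqref{e:main} is \emph{ergodic} if it has a stationary law which attracts every initial law.

For free Brownian noise, this equation was studied by Biane and Speicher \cite{BS}. Convergence to equilibrium is known for convex potentials \cite{GS,LLX} and for some shallow quartic double wells \cite{DGM}; see also \cite{WY} on stationary laws of free stochastic equations. In general, however, ergodicity fails. It was observed in \cite{BS} that mass can be trapped for ever in a deep well, which cannot happen for a classical non-degenerate diffusion. This raises the question of whether another free noise can restore ergodicity, and if so, which one. For noises with jumps, the only answers we know concern two solvable cases: the linear drift \cite{BT,Gao}, and the Cauchy noise, for which free and classical convolution coincide.

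We answer the question for all free L\'evy noises with a logarithmic moment. Equation \eqref{e:main} is ergodic for every admissible drift \emph{if and only if} the L\'evy measure has support unbounded both above and below. No lower bound on the intensity of the noise is needed. The convergence is exponential when, in addition, the variance is infinite and some moment is finite. For symmetric noises, the infinite variance condition is necessary too.

These thresholds are quite different from the classical ones. For ordinary equations with jumps, exponential ergodicity is obtained from a Lyapunov function together with local smoothing and irreducibility \cite{Ku,PSXZ}, and adding a Brownian component supplies the last two. In the free case, even a Brownian component together with arbitrarily large positive jumps can leave a continuum of stationary laws. Moreover, light tails are an obstruction to fast convergence.

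The law of $X(t)$ solves a nonlinear equation, so Doeblin's argument is not available. We compare distribution functions instead, as was done for the Dyson flow in \cite{BDLL}, but we apply the maximum principle to their Poisson extensions. There the noise acts through the complex Burgers equation of \cite{Vo}. The main point is that, at a point of contact with a \emph{stationary} solution, the large jumps produce a dissipation which beats any expansion caused by the drift. Our first order expansion of the drift off the real axis, and the characteristics used for the converse results, are standard in the study of Dyson Brownian motion; see \cite{HL}.

Some questions remain open. We treat a single operator, and drifts that are linear near infinity. For noises of finite variance we prove convergence and, in the symmetric case, a lower bound on its speed, but no matching upper bound.

Section 2 fixes the notations and states the results. A stationary law is constructed in Section 3. Section 4 contains the two estimates from which the main theorem is deduced in Section 5. The converse results are proved in Section 6.

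\section{Notations and main results}

For a probability measure $\mu$ on $\R$ and $z=x+iy$ in the upper half-plane $\C^+$, put
\[
u_\mu(x)=\mu((-\infty,x]),\qquad G_\mu(z)=\int\frac{\mu(\mathrm ds)}{z-s},\qquad \Theta_\mu(z)=\int\frac{\mu(\mathrm ds)}{|z-s|^2}.
\]
Then $\Im G_\mu=-y\Theta_\mu$ and $|G_\mu|^2\le\Theta_\mu$. Let $P_y(s)=y/(\pi(s^2+y^2))$. The Poisson extension $U_\mu(z)=\int P_y(s-x)u_\mu(s)\dif s$ satisfies
\begin{equation}\label{e:grad}
\pi\,\partial_xU_\mu=-\Im G_\mu,\qquad \pi\,\partial_yU_\mu=-\Re G_\mu.
\end{equation}
The Kolmogorov distance is $d_K(\mu,\mu')=\|u_\mu-u_{\mu'}\|_\infty$. The L\'evy distance $d_L(\mu,\mu')$ is the infimum of all $d>0$ such that $u_\mu(x-d)-d\le u_{\mu'}(x)\le u_\mu(x+d)+d$ for every $x$. It metrizes weak convergence, and $d_L\le d_K$. We write $L=\|b'\|_\infty$.

\subsection{Some preliminaries on free L\'evy processes (\cite{BT,BV})}
A free L\'evy process is described by a triplet $(\gamma,\sigma^2,\rho)$, where $\gamma\in\R$, $\sigma\ge0$, and $\rho$ is a measure on $\R\setminus\{0\}$ with $\int(1\wedge r^2)\rho(\mathrm dr)<\infty$. The law of $Z(t)$ has the $R$-transform $tR$, where, on the lower half-plane $\C^-$,
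\[
R(w)=\gamma+\sigma^2w+\int\Big(\frac r{1-rw}-r1_{\{|r|\le1\}}\Big)\rho(\mathrm dr).
\]
Hence
\begin{equation}\label{e:Sigma}
\Im R(w)=\Sigma(w)\Im w,\qquad \Sigma(w):=\sigma^2+\int\frac{r^2\rho(\mathrm dr)}{|1-rw|^2}\ge\frac{c_0}{(1+|w|)^2},
\end{equation}
with $c_0>0$ if $\rho\ne0$. We call the noise \emph{symmetric} if $\gamma=0$ and $\rho$ is symmetric.

We shall use the following properties of the free convolution $\boxplus$, from \cite{BV}. For arbitrary laws,
\begin{gather}
u_\mu\le u_{\mu'}\ \Longrightarrow\ u_{\mu\boxplus\kappa}\le u_{\mu'\boxplus\kappa},\label{e:order}\\
d(\mu\boxplus\kappa,\mu'\boxplus\kappa')\le d(\mu,\mu')+d(\kappa,\kappa'),\qquad d\in\{d_K,d_L\}.\label{e:contr}
\end{gather}
If $\kappa$ is freely infinitely divisible, the additivity of $R$-transforms and analytic continuation give
\begin{equation}\label{e:sub}
G_{\mu\boxplus\kappa}(z)=G_\mu\big(z-R_\kappa(G_{\mu\boxplus\kappa}(z))\big),\qquad z\in\C^+.
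\end{equation}
The free compound Poisson law with rate $\theta$ and jump law $\chi$ is the limit of $((1-\frac\theta n)\delta_0+\frac\theta n\chi)^{\boxplus n}$. By \eqref{e:contr}, it lies within Kolmogorov distance $\theta$ of $\delta_0$. By \eqref{e:order}, it is carried by $[0,\infty)$ if $\chi$ is.

\begin{assumption}\label{a}
We consider the following conditions on the noise.
\begin{itemize}
\item[(A1)] $\int_{|r|>1}\log|r|\,\rho(\mathrm dr)<\infty$.
\item[(A2)] $\rho((\Lambda,\infty))>0$ and $\rho((-\infty,-\Lambda))>0$ for every $\Lambda>0$.
\item[(A3)] $\int r^2\rho(\mathrm dr)=\infty$, and $\int_{|r|>1}|r|^p\rho(\mathrm dr)<\infty$ for some $p\in(0,1]$.
\end{itemize}
\end{assumption}

Condition (A1) is the usual one for the linear equation to have a stationary law \cite{BT}, and \emph{it is assumed throughout}. It allows us to define
\begin{equation}\label{e:Psi}
\Psi(w)=w\int_0^1R(sw)\dif s=\gamma w+\frac{\sigma^2w^2}2-\int\big(\log(1-rw)+rw1_{\{|r|\le1\}}\big)\rho(\mathrm dr),
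\end{equation}
so that $\Psi'=R$. In the cone $|\Re w|\le|\Im w|$ we have $|1-rw|\ge1/\sqrt2$. Therefore $\Psi(w)\to0$ as $w\to0$ in this cone. Under (A3), $|\Psi(w)|\le C|w|^p$ in the cone for $|w|\le1$.

\begin{prop}
A free $\alpha$-stable process with $0<\alpha<2$ satisfies {\rm(A1)} and {\rm(A3)}. It satisfies {\rm(A2)} if and only if it is not totally skewed.
\end{prop}

\begin{proof}
Its L\'evy measure is $(c_+1_{\{r>0\}}+c_-1_{\{r<0\}})|r|^{-1-\alpha}\dif r$ with $c_++c_->0$. Thus (A1) holds, (A3) holds for $p<\alpha$, and (A2) says that $c_+c_->0$.
\end{proof}

\subsection{Main results}
We first solve \eqref{e:main}. By \cite{BT}, continuous scalar functions can be integrated against $Z$, as limits in measure of Riemann sums. The law $\kappa_\delta$ of $\int_0^\delta\re^{-\lambda(\delta-s)}\dif Z(s)$ is freely infinitely divisible, with $R$-transform
\[
R_\delta(w)=\int_0^\delta\re^{-\lambda s}R(\re^{-\lambda s}w)\dif s.
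\]
Define
\[
\varphi_\delta(x)=\re^{-\lambda\delta}x+\frac{1-\re^{-\lambda\delta}}\lambda F(x)=x+\frac{1-\re^{-\lambda\delta}}\lambda\,b(x),\qquad Q_\delta\mu=\big((\varphi_\delta)_\#\mu\big)\boxplus\kappa_\delta,
\]
where $\#$ denotes the push-forward.

\begin{thm}\label{t:wp}
Let $X(0)$ be self-adjoint, free from $Z$, with law $\mu$. Then \eqref{e:main} has a unique solution of the form $X=O+Y$, where
\[
O(t)=\re^{-\lambda t}X(0)+\int_0^t\re^{-\lambda(t-s)}\dif Z(s),\qquad Y(t)=\int_0^t\re^{-\lambda(t-s)}F(X(s))\dif s,
\]
and $Y$ is bounded, self-adjoint and $L^2$-continuous. The law of $X(t)$ is
\begin{equation}\label{e:trotter}
T_t\mu=\lim_{\delta\to0}Q_\delta^{\lfloor t/\delta\rfloor}\mu.
\end{equation}
For each $t$, the laws $Q_\delta^k\mu$ with $k\delta\le t$ form a tight family.
\end{thm}

\begin{proof}
The process $O$ is continuous in measure. The bounded continuous function $F$ turns convergence in measure into convergence in $L^2$. We also have the standard bound $\|F(A+Y)-F(A)\|_2\le\|F'\|_\infty\|Y\|_2$ for self-adjoint $A,Y$ with $Y$ bounded. Picard iteration in $L^2$ therefore gives a unique $Y$, and $\|Y(t)\|\le\|F\|_\infty/\lambda$.

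Consider the Euler scheme
\[
Y_0=0,\qquad Y_{k+1}=\re^{-\lambda\delta}Y_k+\lambda^{-1}(1-\re^{-\lambda\delta})F(O(k\delta)+Y_k).
\]
It obeys the same norm bound, which gives the tightness. It converges to $Y$ in $L^2$ by Gronwall's lemma. Finally, $X_k=O(k\delta)+Y_k$ satisfies
\[
X_{k+1}=\varphi_\delta(X_k)+\int_{k\delta}^{(k+1)\delta}\re^{-\lambda((k+1)\delta-s)}\dif Z(s),
\]
and the two terms on the right are free. Hence $X_k$ has law $Q_\delta^k\mu$.
\end{proof}

A law $\mu$ is \emph{stationary} if $T_t\mu=\mu$ for all $t\geq0$. The main theorem is the following.

\begin{thm}\label{t:main}
Assume {\rm(A1)} and {\rm(A2)}, and let $b$ be any admissible drift. Then \eqref{e:main} has a unique stationary law $\mu_*$. It has no atoms, its support is $\R$, and $T_t\mu\to\mu_*$ weakly as $t\to\infty$ for every law $\mu$. If {\rm(A3)} also holds, there are $C,c>0$, depending only on $b$, $p$ and the noise, such that
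\begin{equation}\label{e:exp}
d_L(T_t\mu,\mu_*)\le C\re^{-ct}\Big(1+\int|x|^p\mu(\mathrm dx)\Big)\qquad\text{for all }\mu\text{ and }t\ge0.
\end{equation}
\end{thm}

The next theorem shows that the conditions are sharp.

\begin{thm}\label{t:conv}
Assume {\rm(A1)}.
\begin{itemize}
\item[(a)] If {\rm(A2)} fails, there is an admissible drift for which \eqref{e:main} has uncountably many stationary laws.
\item[(b)] If the noise is symmetric and $\int r^2\rho(\mathrm dr)<\infty$, there are an admissible drift and a constant $c>0$ such that
\[
d_L(T_t\delta_{-2},T_t\delta_2)\ge c/\Lambda\qquad\text{whenever }\Lambda\ge1\text{ and }\ t\Lambda\,\rho(\{|r|>\Lambda\})\le c.
\]
In particular, this distance is at least $c'/t$ for $t\ge1$, with some $c'>0$, so \eqref{e:exp} fails.
\end{itemize}
\end{thm}

The proof of Theorem \ref{t:main} runs as follows.

(i) The maps $T_t$ preserve the order of distribution functions and do not increase $d_K$. This gives a stationary law $\mu_*$. It also reduces the problem to solutions which lie on one side of $\mu_*$ and initially agree with it outside a compact set.

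(ii) The difference of the two distribution functions has a non-negative harmonic extension $W$. We bound $W$ by a barrier $A(t)g(y)$ with $g$ decreasing. At intermediate heights $g$ is strictly concave, and harmonicity alone excludes a first contact.

(iii) At large heights, and for large $|x|$, contact is excluded by the confinement $-\lambda x$. In the remaining region, close to the real axis and above the wells, it is excluded by the noise. This is where (A2) and the infinite variance enter.

\subsection{Some easy facts about the solution}

\begin{lem}\label{l:basic}
$(T_t)_{t\ge0}$ is a semigroup with weakly continuous orbits, and the following hold.
\begin{itemize}
\item[(a)] If $u_\mu\le u_{\mu'}$, then $u_{T_t\mu}\le u_{T_t\mu'}$.
\item[(b)] $d_K(T_t\mu,T_t\mu')\le d_K(\mu,\mu')$ and $d_L(T_t\mu,T_t\mu')\le\re^{t\|F'\|_\infty}d_L(\mu,\mu')$.
\item[(c)] Let $\Lambda\geq1$, and let $T^\Lambda_t$ be the semigroup obtained by restricting $\rho$ to $[-\Lambda,\Lambda]$. Then $d_K(T_t\mu,T^\Lambda_t\mu)\le t\rho(\{|r|>\Lambda\})$.
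\end{itemize}
\end{lem}

\begin{proof}
For small $\delta$, the map $\varphi_\delta$ is an increasing bijection with Lipschitz constant at most $1+\delta\|F'\|_\infty$. By \eqref{e:order} and \eqref{e:contr}, the analogues of (a) and (b) hold for $Q_\delta$. Next, $\kappa_\delta$ is the free convolution of its truncated version with a free compound Poisson law of rate $\delta\rho(\{|r|>\Lambda\})$. This gives (c) for one step. Now iterate and use \eqref{e:trotter}. The orbits are continuous because $X$ is continuous in measure. The semigroup property follows from \eqref{e:trotter} and the Lipschitz bound in $d_L$.
\end{proof}

\begin{lem}\label{l:pde}
Write $\mu_t=T_t\mu$, $G_t=G_{\mu_t}$, $U_t=U_{\mu_t}$, and
\[
H_t(z)=\Psi(G_t(z))+\int\frac{b(s)}{z-s}\,\mu_t(\mathrm ds).
\]
Then $G$ and $U$ are $C^1$ on $[0,\infty)\times\C^+$, and
\begin{equation}\label{e:pde}
\partial_tG_t=-H_t'=-R(G_t)G_t'+\int\frac{b(s)}{(z-s)^2}\,\mu_t(\mathrm ds),\qquad \pi\,\partial_tU_t=\Im H_t.
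\end{equation}
If $\mu$ is stationary, then $H_t\equiv0$.
\end{lem}

\begin{proof}
Let $z$ range over a compact subset of $\C^+$, and let $\nu$ range over a tight family of laws. Then $G_\nu(z)$ stays in a compact subset of $\C^-$. The push-forward by $\varphi_\delta$ changes $G_\nu$ by $\delta\int b(s)(z-s)^{-2}\nu(\mathrm ds)+O(\delta^2)$. Since $R_\delta=\delta R+o(\delta)$ locally uniformly, \eqref{e:sub} shows that convolution with $\kappa_\delta$ changes it by $-\delta R(G_\nu)G_\nu'+o(\delta)$. Summing over the steps in \eqref{e:trotter} gives the first equation in integrated form. Its right hand side is continuous.

By \eqref{e:grad}, the function $\pi(U_t-U_0)-\int_0^t\Im H_s\dif s$ does not depend on $z$. Take $z=iy$ with $y\to\infty$. By tightness, uniformly in $s\le t$, we have $U_s(iy)\to1/2$ and $iyG_s(iy)\to1$, and hence $H_s(iy)\to0$. So this function vanishes. For a stationary law $H_t'=0$, and the same limit gives $H_t=0$.
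\end{proof}

\section{Construction of a stationary law}

By (A1), there is a freely infinitely divisible law $\nu$ with $R$-transform $R_\infty(w)=\Psi(w)/(\lambda w)$. Its L\'evy measure is $\int_0^\infty(\re^{-\lambda s})_\#\rho\dif s$, and it satisfies
\begin{equation}\label{e:OU}
\nu=\big((\re^{-\lambda\delta})_\#\nu\big)\boxplus\kappa_\delta.
\end{equation}
Here $(\re^{-\lambda s})_\#$ is the push-forward by the corresponding dilation. Let $\nu^\pm$ be the translates of $\nu$ by $\pm a_0$, where $a_0=\|F\|_\infty/\lambda$.

\begin{lem}\label{l:exist}
For all $t\ge0$ we have $u_{\nu^+}\le u_{T_t\nu^+}\le u_{T_t\nu^-}\le u_{\nu^-}$. If $\mu$ has a tight orbit and $u_{T_t\mu}\le u_\mu$ for all $t$, then $T_t\mu$ converges to a stationary law. In particular, a stationary law exists.
\end{lem}

\begin{proof}
We have $\varphi_\delta(x-a_0)\ge\re^{-\lambda\delta}x-a_0$. By \eqref{e:order} and \eqref{e:OU}, this gives $u_{Q_\delta\nu^-}\le u_{\nu^-}$. Iterating and passing to the limit, we get $u_{T_t\nu^-}\le u_{\nu^-}$. The bound for $\nu^+$ is symmetric, and the middle inequality is Lemma \ref{l:basic}(a).

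For $\mu$ as in the statement, $u_{T_t\mu}$ is non-increasing in $t$ by Lemma \ref{l:basic}(a). Hence $T_t\mu$ converges weakly, and the limit is stationary by Lemma \ref{l:basic}(b). This applies to $\mu=\nu^-$.
\end{proof}

The next lemma explains the role of (A2). Heuristically, mass flows through a point $x$ outside the support at the rate $\rho(\{r:rG(x)>1\})$, in the direction given by the sign of $G(x)$.

\begin{lem}\label{l:flux}
Assume {\rm(A2)}. For every real $q\ne0$,
\[
\liminf_{\C^-\ni w\to q}|\Im\Psi(w)|\ge\pi\rho(\{r:rq>1\})>0.
\]
\end{lem}

\begin{proof}
Let $q>0$; the other case is symmetric. Put $r_*=1\wedge\frac1{2q}$. In \eqref{e:Psi}, the imaginary part of the integrand is $O(r^2|\Im w|)$ for $|r|\le r_*$. Hence
\[
\Im\Psi(w)=o(1)-\int_{|r|>r_*}\arg(1-rw)\,\rho(\mathrm dr).
\]
The measure here is finite and the integrand is bounded. The integrand tends to $0$ for $r<0$, is positive for $r>0$, and tends to $\pi$ for $r>1/q$. The claim follows.
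\end{proof}

Until the end of Section 5, we assume (A2) and fix a stationary law $\mu_*$. We write $u_*,G_*,\Theta_*$ for the associated functions. By Lemma \ref{l:pde},
\begin{equation}\label{e:stat}
\Psi(G_*(z))=-\int\frac{b(s)}{z-s}\,\mu_*(\mathrm ds).
\end{equation}
Taking imaginary parts and using $|b(s)|\le|b(x)|+L|z-s|$, we get
\begin{equation}\label{e:stat2}
|\Im\Psi(G_*(z))|\le y\big(|b(x)|\,\Theta_*(z)+L\,\Theta_*(z)^{1/2}\big).
\end{equation}

\begin{prop}\label{p:reg}
The law $\mu_*$ has no atoms and its support is $\R$. Under {\rm(A3)}, $\mu_*(\{|s|>\ell\})\le C\ell^{-p}$ for $\ell\ge1$.
\end{prop}

\begin{proof}
Suppose that $\mu_*(\{x\})=\theta>0$. Then $w=G_*(x+iy)\sim-i\theta/y$ as $y\to0$. By \eqref{e:stat}, $|\Psi(w)+b(x)w|\le L$. On the other hand, \eqref{e:Sigma} and \eqref{e:Psi} give
\[
|\Psi(w)+b(x)w|\ge|w|\,\Big|\Im\frac{\Psi(w)}w\Big|\ge c_0|w||\Im w|\int_0^1\frac{s\dif s}{(1+s|w|)^2}.
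\]
The right hand side grows like $c_0\log|w|$, a contradiction.

Suppose that an open interval carries no mass. On it, $G_*$ is real and strictly decreasing, and $\Theta_*$ is locally bounded. But \eqref{e:stat2} and Lemma \ref{l:flux} force $G_*=0$ there, a contradiction.

Finally, the real part of \eqref{e:stat} at $z=i\ell$ gives, for large $\ell$,
\[
\lambda\int\frac{s^2}{s^2+\ell^2}\,\mu_*(\mathrm ds)\le|\Psi(G_*(i\ell))|+\frac{\|F\|_\infty}{2\ell}\le C\ell^{-p}.\qedhere
\]
\end{proof}

\section{Some estimates of the Poisson extension}

Let $\mu_t=T_t\mu$ be a solution such that, with one fixed choice of sign,
\[
\omega_t:=\pm(u_{\mu_t}-u_*)\ge0.
\]
By Lemma \ref{l:basic}(a), it is enough that this holds at $t=0$. Let $W(t,z)\in[0,1]$ be the Poisson extension of $\omega_t$. By \eqref{e:pde} and an integration by parts,
\begin{equation}\label{e:W}
\partial_tW=\mathcal N+\mathcal D,
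\end{equation}
where
\[
\mathcal N=\pm\frac1\pi\Im\big[\Psi(G_t)-\Psi(G_*)\big],\qquad \mathcal D=\int\omega_t(s)\,\partial_s\big[b(s)P_y(s-x)\big]\dif s.
\]

We call $(t,z)$ a \emph{contact point} if $\partial_xW=0$ and $\partial_yW<0$ there. At such a point, \eqref{e:grad} gives
\[
G_t=G_*\pm h,\qquad h:=\pi|\partial_yW|,\qquad \Theta_{\mu_t}=\Theta_*=:\Theta.
\]
By \eqref{e:Sigma}, it follows that
\begin{equation}\label{e:N}
\mathcal N=-\frac{y\Theta}\pi\int_0^h\Sigma(G_*\pm s)\dif s\le0.
\end{equation}
We need the following two bounds. Their constants do not depend on the solution $\mu_t$.

\begin{prop}\label{p:noise}
For all $N,K,\eta>0$ there is $y_0\in(0,1)$ such that
\[
\mathcal N\le-Ky|\partial_yW|
\]
at every contact point with $|x|\le N$, $y\le y_0$ and $|\partial_yW|\ge\eta$. If $\int r^2\rho(\mathrm dr)=\infty$, one may take $\eta=0$.
\end{prop}

\begin{prop}\label{p:drift}
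Put $\overline W=\max\{W(t,z),W(t,x+i),W(t,i)\}$. There are $C_1,N_1\ge1$, depending only on $b$, such that at every contact point
\begin{align}
\mathcal D&\le Ly|\partial_yW|+C_1y\,\overline W&&\text{if }y\le1,\label{e:D1}\\
\mathcal D&\le-\lambda y|\partial_yW|+C_1\frac y{|x|}\,\overline W&&\text{if }y\le1\text{ and }|x|\ge N_1,\label{e:D2}\\
\mathcal D&\le-\lambda y|\partial_yW|+\frac{C_1}y\,\overline W&&\text{if }y\ge1.\label{e:D3}
\end{align}
\end{prop}

\begin{proof}[Proof of Proposition \ref{p:noise}]
We must show that $\pi|\mathcal N|\ge Kyh$.

\emph{Step 1: large $\Theta$.} Put $n=1+|G_*|$. Both $|G_t|$ and $|G_*|$ are at most $\sqrt\Theta$, so $n+h\le4\sqrt\Theta$ when $\Theta\ge1$. In that case \eqref{e:Sigma} and \eqref{e:N} give
\[
\frac{\pi|\mathcal N|}{yh}\ge\frac{c_0\Theta}h\int_0^h\frac{\mathrm ds}{(n+s)^2}=\frac{c_0\Theta}{n(n+h)}\ge\frac{c_0}4\,\frac{\sqrt\Theta}n.
\]
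Let $\mathfrak m(\delta)=\sup_x\mu_*([x-\delta,x+\delta])$. By the Cauchy--Schwarz inequality,
\[
|G_*|\le\delta^{-1}+\sqrt{\mathfrak m(\delta)\Theta}.
\]
Since $\mu_*$ has no atoms, $\mathfrak m(\delta)\to0$ as $\delta\to0$. Hence $\sqrt\Theta/n\to\infty$ as $\Theta\to\infty$, uniformly in $z$. So there is $\Theta_1$ such that the desired bound holds whenever $\Theta\ge\Theta_1$.

\emph{Step 2: bounded $\Theta$.} Suppose that no $y_0$ works. Then there is a sequence of contact points, possibly belonging to different solutions, with
\[
|x|\le N,\qquad y\to0,\qquad \Theta\le\Theta_1,\qquad h\ge\pi\eta,\qquad \pi|\mathcal N|<Kyh.
\]
Along it, $G_*$ and $G_t$ are bounded and their imaginary parts tend to zero. After passing to a subsequence, $G_*\to q_*$ and $G_t\to q$ with $q_*,q\in\R$.

By \eqref{e:stat2}, $\Im\Psi(G_*)\to0$. Lemma \ref{l:flux} then gives $q_*=0$. Since $\mathcal N\to0$, we also have $\Im\Psi(G_t)\to0$, and so $q=0$. Therefore $h\to0$, which is a contradiction if $\eta>0$.

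Now let $\eta=0$ and $\int r^2\rho(\mathrm dr)=\infty$. By Fatou's lemma, $\Sigma(w)\to\infty$ as $w\to0$. The segment from $G_*$ to $G_t$ shrinks to $0$, and $\Theta_*$ is bounded below on $\{|x|\le N,\ y\le1\}$. By \eqref{e:N}, $\pi|\mathcal N|/(yh)\to\infty$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:drift}]
Write $\xi=s-x$. We use the elementary relations
\[
\partial_\xi(\xi P_y)=-y\,\partial_yP_y,\qquad \xi^2P_y=\frac y\pi-y^2P_y,\qquad |\partial_\xi P_y|\le\min\Big\{\frac1y,\frac2{|\xi|}\Big\}P_y.
\]
If $b(s)=b(x)+\zeta\xi+f(s)$ with $\zeta\in\R$, the first of these gives, at a contact point,
\begin{equation}\label{e:Dsplit}
\mathcal D=\zeta y|\partial_yW|+\int\omega_t(s)k(s)\dif s,\qquad k=\partial_s\big[f(s)P_y(\xi)\big].
\end{equation}
Since $\omega_t\ge0$, it suffices to bound $|k|$ by Poisson kernels.

For \eqref{e:D1}, take $\zeta=b'(x)$. On $|\xi|\le1$ we have $f=\frac12F''(x)\xi^2+f_3$, with $|f_3|\le C|\xi|^3$ and $|f_3'|\le C\xi^2$. There
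\[
|k|\le Cy^2|\partial_\xi P_y|+C\xi^2P_y\le Cy\big(P_y(\xi)+P_1(\xi)\big).
\]
On $|\xi|\ge1$ we have $|f|\le C|\xi|$ and $|f'|\le C$, so $|k|\le CP_y(\xi)\le CyP_1(\xi)$. This proves \eqref{e:D1}.

For the other two bounds, take $\zeta=-\lambda$ and $f=F(s)-F(x)$. Let $F'$ be supported in $[-N_0,N_0]$, and put $N_1=2N_0+2$. If $|x|\ge N_1$, then $f$ vanishes for $|\xi|\le|x|/2$. For $y\le1$ this gives
\[
|k|\le\frac{Cy}{x^2}P_1(s)+\frac{Cy}{|x|}P_1(\xi),
\]
and \eqref{e:D2} follows. For $y\ge1$ and any $x$,
\[
|k|\le\frac{|F'(s)|}{\pi y}+\frac{2\|F\|_\infty}yP_y(\xi)\le\frac Cy\big(P_1(s)+P_y(\xi)\big),
\]
and \eqref{e:D3} follows.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
In view of Lemma \ref{l:exist} and Proposition \ref{p:reg}, it remains to prove the convergence and \eqref{e:exp}. Uniqueness follows from the convergence. Fix a number $A_*>0$. Under (A3), take $A_*=0$ instead.

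\emph{Step 1: the barrier.} For $Y\ge1$ let
\[
g_0(y)=\big(9+(1+y/Y)^2\big)^{-1/2}.
\]
This function is decreasing and at most $1$. Direct differentiation gives an absolute constant $c_1\in(0,1)$ such that
\begin{equation}\label{e:g0}
g_0''<0\ \text{ and }\ |g_0'|\ge\frac{c_1}Y\ \text{ on }[0,Y],\qquad y|g_0'(y)|\ge\frac{c_1Y}y\ \text{ for }y\ge Y.
\end{equation}
We choose, in this order,
\[
Y=1+\frac{4C_1}{c_1\lambda},\qquad N=N_1+\frac{2C_1Y}{c_1\lambda},\qquad K=L+\lambda+\frac{C_1Y}{c_1}.
\]
Let $y_0$ be given by Proposition \ref{p:noise} for these $N,K$ and for $\eta=c_1A_*/Y$. Put
\[
g(y)=g_0(y)+\e/y,
\]
where $\e\in(0,1]$ is so small that $g''<0$ on $[y_0,Y]$. Then
\begin{equation}\label{e:g}
g(1)\le2,\qquad g\le\frac Y{c_1}|g'|\ \text{ on }(0,1],\qquad c:=\frac\lambda2\inf_{y>0}\frac{y|g'(y)|}{g(y)}>0.
\end{equation}
The infimum is positive because the ratio is continuous, is positive, and tends to $1$ at $0$ and at $\infty$.

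\emph{Step 2: ordered solutions.} Let $W$ be as in Section 4, and suppose that $\omega_0$ is supported in $[-\ell,\ell]$ with $\ell\ge1$. Then
\[
W(0,z)\le\min\{1,2\ell/(\pi y)\}\le C_2\ell\,g_0(y),
\]
with $C_2$ depending only on $Y$. Put $A(t)=\max\{C_2\ell\re^{-ct},A_*\}$. We claim that
\begin{equation}\label{e:claim}
W(t,z)\le A(t)g(y)\qquad\text{for all }t\ge0,\ z\in\C^+.
\end{equation}

Let $E(t)=E_0\re^{(C_1+1)t}$ with $E_0>0$. It suffices to show that $W<Ag+E$, since $E_0$ is arbitrary. This inequality holds at $t=0$. On a bounded time interval it also holds for small $y$, because $g\to\infty$, and for large $|z|$, because $W\to0$ uniformly by tightness.

Suppose that it fails. Then there is a first time $t>0$ at which equality holds, at some point $z\in\C^+$. At $(t,z)$ we have
\begin{equation}\label{e:touch}
\partial_xW=0,\qquad \partial_yW=Ag'(y),\qquad \partial_tW\ge-cAg(y)+(C_1+1)E.
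\end{equation}
In particular, $(t,z)$ is a contact point. Moreover $0=\Delta W\le Ag''(y)$, so $y\notin[y_0,Y]$.

\emph{Step 3: excluding the contact.} We show that
\begin{equation}\label{e:goal}
\partial_tW\le-\frac\lambda2\,y|\partial_yW|+C_1E.
\end{equation}
By \eqref{e:g}, the right hand side is at most $-cAg(y)+C_1E$. This contradicts \eqref{e:touch} and proves \eqref{e:claim}.

First let $y<y_0$. Since $g$ is decreasing, \eqref{e:g} gives
\[
\overline W\le Ag(y)+E\le\frac Y{c_1}|\partial_yW|+E.
\]
Also $|\partial_yW|\ge\eta$ by \eqref{e:g0}. If $|x|\le N$, then \eqref{e:W}, Proposition \ref{p:noise} and \eqref{e:D1} give
\[
\partial_tW\le\Big(-K+L+\frac{C_1Y}{c_1}\Big)y|\partial_yW|+C_1E.
\]
If $|x|>N$, then \eqref{e:N} and \eqref{e:D2} give
\[
\partial_tW\le\Big(-\lambda+\frac{C_1Y}{c_1N}\Big)y|\partial_yW|+C_1E.
\]
In both cases \eqref{e:goal} follows from the choice of $K$ and $N$.

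Now let $y>Y$. Then $\overline W\le2A+E$, and $A/y\le y|\partial_yW|/(c_1Y)$ by \eqref{e:g0}. Hence \eqref{e:N} and \eqref{e:D3} give
\[
\partial_tW\le\Big(-\lambda+\frac{2C_1}{c_1Y}\Big)y|\partial_yW|+C_1E,
\]
and \eqref{e:goal} follows from the choice of $Y$.

\emph{Step 4: general initial laws.} Take $y=1$ in \eqref{e:claim}. Since $P_1\ge1/(2\pi)$ on $[-1,1]$, we get $\int_x^{x+1}\omega_t\dif s\le4\pi A(t)$ for every $x$. If $d_L(\mu_t,\mu_*)>d$, then $d<1$, and $\omega_t\ge d$ on some interval of length $d$ by monotonicity of distribution functions. Therefore
\begin{equation}\label{e:levy}
d_L(\mu_t,\mu_*)\le\sqrt{4\pi A(t)}.
\end{equation}

Let $\mu$ be arbitrary and $\ell\ge1$. Let $u^+$ and $u^-$ be the distribution functions obtained from $\mu_*$ by moving all its mass in $[-\ell,\ell]$ to $-\ell$ and to $\ell$, respectively. Then $u^-\le u_*\le u^+$, and \eqref{e:levy} applies to the solutions starting from both. Let $\tilde\mu$ have the distribution function $\max\{u^-,\min\{u_\mu,u^+\}\}$. It lies between $u^-$ and $u^+$, so Lemma \ref{l:basic}(a) shows that \eqref{e:levy} also holds for $T_t\tilde\mu$. Furthermore,
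\[
d_K(\mu,\tilde\mu)\le(\mu+\mu_*)(\{|s|>\ell\}).
\]
By Lemma \ref{l:basic}(b),
\begin{equation}\label{e:final}
d_L(T_t\mu,\mu_*)\le\big(4\pi\max\{C_2\ell\re^{-ct},A_*\}\big)^{1/2}+(\mu+\mu_*)(\{|s|>\ell\}).
\end{equation}

Letting $t\to\infty$, then $\ell\to\infty$, and then $A_*\to0$ proves the convergence. Under (A3) we have $A_*=0$. In that case we take $\ell=\re^{ct/2}$ in \eqref{e:final}. Markov's inequality and Proposition \ref{p:reg} then give \eqref{e:exp}, with a smaller $c$.
\end{proof}

\section{Proof of the converse results}

Both parts of Theorem \ref{t:conv} come from one trapping lemma. In this section $b$ is an admissible drift with $b(x)=x$ on $[-2,2]$. Put
\[
J_\mu(z)=\int\frac{b(s)-s}{(z-s)^2}\,\mu(\mathrm ds),\qquad |z|<2.
\]
This function is analytic, and real on the real axis. There is $B\ge1$, depending only on $b$, such that $|J_\mu'(z)|\le B$ for all $\mu$ and all $|z|\le1$. The function $(b(s)-s)/s^2$ is continuous and has a finite total variation $V$. Hence $J_\mu(0)$ is weakly continuous in $\mu$, and
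\begin{equation}\label{e:J}
|J_\mu(0)-J_{\mu'}(0)|\le V\,d_K(\mu,\mu').
\end{equation}

Let $q\in\R$ and $\eta\in(0,1]$, and let $D$ be the closed disc of centre $q$ and radius $\eta$. Suppose that
\begin{equation}\label{e:nojump}
rq'<1\qquad\text{for all }r\in\operatorname{supp}\rho\text{ and }q'\in[q-2\eta,q+2\eta].
\end{equation}
Then the formulas for $R$ and $\Psi$ define analytic functions near $D$, which are real on $D\cap\R$.

\begin{lem}\label{l:trap}
Assume \eqref{e:nojump}, put $\beta=\eta/(4B)$, and suppose that
\begin{itemize}
\item[(i)] $|R|\le\beta/2$ and $|R'|\le1/(4B)$ on $D$;
\item[(ii)] $\mu((-2,2))=0$ and $|G_\mu(0)-q|\le\eta/4$;
\item[(iii)] $|J_{T_t\mu}(0)-q|\le\eta/4$ for all $t\ge0$.
\end{itemize}
Then $u_{T_t\mu}(x)=u_\mu(0)$ for all $t\ge0$ and $|x|<\beta$.
\end{lem}

\begin{proof}
Write $\mu_t=T_t\mu$ and $J_t=J_{\mu_t}$. For $z\in\C^+$ with $|z|<2$, equation \eqref{e:pde} reads
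\[
\partial_tG_t+(z+R(G_t))G_t'=-G_t+J_t.
\]
On the box $\{|x|\le\beta,\ 0<y\le\beta\}$, the hypotheses give
\[
|J_t-q|\le\tfrac34\eta,\qquad |\Im J_t|\le By,\qquad |G_0-q|\le\tfrac34\eta,\qquad \Theta_{\mu_0}\le1.
\]

For small $y_1>0$, consider the compact set
\[
\Omega=\{(t,z):t\ge0,\ |x|\le\beta,\ y_1\re^{2t}\le y\le\beta\}.
\]
We claim that $|G_t-q|<\eta$ and $\Theta_{\mu_t}<2B$ on $\Omega$. If not, let $(t_1,z_1)\in\Omega$ be a point of equality with $t_1$ minimal. Follow the characteristic $\dot z=z+R(G_t(z))$ backwards from this point.

As long as it stays in $\Omega$, we have $|\Im R(G_t)|\le y\Theta_{\mu_t}/(4B)\le y/2$ by (i). Hence
\[
|\dot x-x|\le\beta/2,\qquad y/2\le\dot y\le y.
\]
These inequalities prevent the backward characteristic from leaving $\Omega$, so it reaches $t=0$. Along it,
\[
\dot G=-G+J,\qquad \dot\Theta=-\frac{\Im\dot G}y-\Theta\frac{\dot y}y\le-\Theta+B.
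\]
Therefore $|G-q|\le\frac34\eta$ and $\Theta\le B$ at $(t_1,z_1)$, a contradiction. This proves the claim. Letting $y_1\to0$, we obtain it on the whole box and for all $t$.

It follows that $\mu_t([x-y,x+y])\le4By^2$ for $|x|\le\beta$ and $y\le\beta$. So $\mu_t((-\beta,\beta))=0$. Since $\Psi$ is real on $D\cap\R$, \eqref{e:pde} gives
\[
\pi\,\partial_tU_t(iy)=\Im\Big[\Psi(G_t(iy))+iyG_t(iy)+\int\frac{b(s)-s}{iy-s}\,\mu_t(\mathrm ds)\Big]=O(y),
\]
uniformly in $t$. Letting $y\to0$, we conclude that $u_{\mu_t}(0)=u_\mu(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
Multiplying the triplet of the noise by $\e$ is equivalent, after a change of time, to replacing $b$ by the admissible drift $b/\e$. So we may work with the triplet $\e(\gamma,\sigma^2,\rho)$, where $\e\in(0,1]$ is as small as we wish.

For $a\ge3$, let $b_a$ be an odd $C^3$ function with $b_a(x)=x$ on $[-2,2]$ and $b_a(x)=a-x$ for $x\ge3$. It is admissible, with $\lambda=1$.

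\emph{Step 1: a reference law for {\rm(a)}.} By reflection, we may assume that $\rho$ is carried by $[-r_0,\infty)$ for some $r_0>0$. Let $\nu_\e$ be the law in \eqref{e:OU} for $\lambda=1$ and the scaled noise. It tends to $\delta_0$ as $\e\to0$, and its L\'evy measure is also carried by $[-r_0,\infty)$.

Separating the jumps larger than $1$, we write $\nu_\e$ as the free convolution of two laws. The first is a free compound Poisson law on $[0,\infty)$. The $n$-th free cumulant of the second is bounded by $C^n$, uniformly in $\e\le1$. Since there are at most $4^n$ non-crossing partitions of $n$ points, the second law is carried by $[-4C,4C]$. Hence there is $r_1\ge r_0$, independent of $\e$, such that $\nu_\e$ is carried by $[-r_1,\infty)$.

Take $a=2r_1+3$ and $b=b_a$, and let $\mu^0$ be the translate of $\nu_\e$ by $a$. It is carried by $[3,\infty)$, where $\varphi_\delta(x)=a+\re^{-\delta}(x-a)$. By \eqref{e:OU}, $Q_\delta\mu^0=\mu^0$. So $\mu^0$ is stationary.

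\emph{Step 2: proof of {\rm(a)}.} Let $\nu^-$ be the translate of $\nu_\e$ by $-a_0$, where $a_0=\|F\|_\infty\ge a$. For small $\e$ we have $u_{\nu^-}(-2)\ge1/2$. For $0<m\le1/2$, define a law $\mu^m$ by
\[
u_{\mu^m}=\min\{u_{\mu^0}+m,\ u_{\nu^-}\}.
\]
Then $u_{\mu^m}=m$ on $[-2,2]$ and $u_{\mu^0}\le u_{\mu^m}\le u_{\mu^0}+m$. Lemmas \ref{l:basic} and \ref{l:exist} give
\[
u_{\mu^0}\le u_{T_t\mu^m}\le\min\{u_{\mu^0}+m,\ u_{\nu^-}\}=u_{\mu^m}.
\]
By Lemma \ref{l:exist}, $T_t\mu^m$ converges to a stationary law $\mu^m_*$.

We apply Lemma \ref{l:trap} to $\mu^m$, with $q=-1/a$ and $\eta=1/(4a)$. Condition \eqref{e:nojump} holds because $q+2\eta<0$ and $r_0(|q|+2\eta)<1$. Condition (i) holds for small $\e$. Next,
\[
G_{\delta_a}(0)=J_{\delta_a}(0)=q,\qquad \mu^0\to\delta_a\ \text{ as }\e\to0,\qquad d_K(T_t\mu^m,\mu^0)\le m.
\]
Together with \eqref{e:J}, this gives (ii) and (iii) for all sufficiently small $\e$ and $m$. Fix such an $\e$. The lemma shows that the distribution function of $\mu^m_*$ equals $m$ on $(-\beta,\beta)$. So the laws $\mu^m_*$, for small $m$, are all different.

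\emph{Step 3: proof of {\rm(b)}.} Take $b=b_3$. Put $v=\sigma^2+\int r^2\rho(\mathrm dr)$, and fix $\e$ with $\e v\le1/(16B)$. For $\Lambda\ge1$, consider the truncated semigroup $T^\Lambda_t$ of Lemma \ref{l:basic}(c). By symmetry, its noise has the $R$-transform
\[
\e\sigma^2w+\e\int_{|r|\le\Lambda}\frac{r^2w}{1-rw}\,\rho(\mathrm dr).
\]
Take $q=0$ and $\eta=1/(4\Lambda)$. Then \eqref{e:nojump} holds for this noise. On $D$, its $R$-transform is bounded by $2\e v\eta$, and the derivative is bounded by $2\e v$. So (i) holds.

Let
\[
m=\frac\eta{4(1+V)},\qquad \mu=\big(\tfrac12+m\big)\delta_{-2}+\big(\tfrac12-m\big)\delta_2.
\]
Then $G_\mu(0)=m$, which gives (ii). The solution starting from $\frac12(\delta_{-2}+\delta_2)$ is symmetric at all times, so $J(0)=0$ along it. Hence (iii) follows from \eqref{e:J} and Lemma \ref{l:basic}(b). By Lemma \ref{l:trap}, $u_{T^\Lambda_t\mu}=\frac12+m$ on $(-\beta,\beta)$.

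Suppose that $\e t\rho(\{|r|>\Lambda\})\le m/2$. By Lemma \ref{l:basic}(a),(c) and symmetry,
\[
u_{T_t\delta_{-2}}\ge\frac{1+m}2,\qquad u_{T_t\delta_2}\le\frac{1-m}2\qquad\text{on }(-\beta,\beta).
\]
Therefore $d_L(T_t\delta_{-2},T_t\delta_2)\ge\min\{\beta,m\}$. Both $\beta$ and $m$ are fixed multiples of $1/\Lambda$, so this is the first assertion of (b). Since $\rho(\{|r|>\Lambda\})\le v/\Lambda^2$, we may take for $\Lambda$ a large multiple of $t$, which gives the second.
\end{proof}

\end{document}
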